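\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main-theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\bB}{\bar{B}}

\begin{document}

\title[Algebras of generalized dihedral type: a short proof]
{A short proof of the classification of algebras of generalized dihedral type}
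\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Erdmann and Skowro\'nski proved that the algebras of generalized dihedral
type are, up to socle equivalence, certain idempotent algebras of biserial
weighted surface algebras. We give a short proof, based on the symmetrizing
form and on one observation about modules of period at most three.
The proof also shows that the assumption of tameness is redundant.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The shape of the stable Auslander-Reiten quiver can force a symmetric
algebra to have very particular relations. The model for results of this kind
is Erdmann's work on tame blocks of group algebras \cite{E2}, in which
the blocks with dihedral defect groups are studied as algebras of dihedral
type \cite{E1}. Erdmann and Skowro\'nski \cite{ES3} later removed the
restrictions on the Cartan matrix and on the number of simple modules.
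They described the resulting algebras in terms of triangulated surfaces.
Our purpose is to give a short proof of their classification.

\medskip

We work over an algebraically closed field $K$. Algebras and modules are
finite-dimensional, and modules are right modules unless we say otherwise.
For a symmetric algebra $A$, we write $\Omega_A$ for the syzygy operator,
$\tau=\Omega_A^2$ for the Auslander-Reiten translation, and $\Gamma_A^s$ for
the stable Auslander-Reiten quiver. A module $X$ is \emph{periodic} if
$\Omega_A^rX\cong X$ for some $r\geq 1$. A \emph{stable tube of rank $r$} is a
component $\bZ\bA_\infty/(\tau^r)$. Self-injective algebras $A$ and $B$ are
\emph{socle equivalent} if $A/\soc A\cong B/\soc B$.

Following \cite{ES3}, an algebra $A$ is of \emph{generalized dihedral type}
when it has these four properties:
\begin{enumerate}[(1)]
\item $A$ is symmetric and indecomposable, and has at least two
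 non-isomorphic simple modules.
\item Every component of $\Gamma_A^s$ is either a stable tube of rank $1$ or $3$, or a
 non-periodic component $\bZ\bA_\infty^\infty$ or $\bZ\widetilde{\bA}_n$, and
 a non-periodic component occurs.
\item $\Omega_A$ maps each stable tube of rank $3$ to itself.
\item $A$ is tame.
\end{enumerate}

The algebras $B(S,\vec{T},\Sigma,m_\bullet)$ in the classification depend on
a directed triangulated surface $(S,\vec{T})$, a collection $\Sigma$ of
$2$-triangle disks, and a weight function $m_\bullet$. Their definition
is recalled in Section~\ref{sec:surface}.

\begin{main-theorem}\label{th:main1}
For a basic algebra $A$, the following three conditions are equivalent.
\begin{enumerate}[\upshape(i)]
\item $A$ is of generalized dihedral type.
\item $A$ is symmetric, indecomposable, and socle equivalent to an
 algebra of the form $B(S,\vec{T},\Sigma,m_\bullet)$.
\item $A$ has the properties \textup{(1)}, \textup{(2)} and \textup{(3)}.
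\end{enumerate}
If $\chr K\neq 2$, they hold if and only if $A$ is isomorphic to an algebra
of the form $B(S,\vec{T},\Sigma,m_\bullet)$.
\end{main-theorem}

The equivalence of (i) and (ii), together with the last sentence, is
\cite[Theorem~1]{ES3}. The words ``symmetric, indecomposable'' are left
implicit in that statement. They appear in Propositions 6.4 and 7.3
of \cite{ES3}, from which it is derived, and they cannot be omitted
(Example~\ref{ex:needed}). The equivalence with (iii) says that (4) follows
from the other three properties, and this appears to be new.

The second theorem of \cite{ES3} says that the algebras of generalized dihedral
type with non-singular Cartan matrix are exactly those of \emph{strict dihedral type}.
Its content is the following statement, which we deduce from Euler's formula.

\begin{main-theorem}\label{th:main2}
Suppose that $A$ is of generalized dihedral type, has $n$ simple modules, and
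has a non-singular Cartan matrix. Then $n\in\{2,3\}$, and $\Gamma_A^s$ contains
exactly $n-1$ stable tubes of rank $3$.
\end{main-theorem}

The difficult part of Theorem~\ref{th:main1} is the passage from $\Gamma_A^s$ to
a presentation of $A$. In \cite{ES3} it begins with the classification of
the representation-infinite tame symmetric algebras whose simple modules all have period three.
The number of arrows at a vertex is then bounded by means of Galois coverings
and wild concealed algebras. Finally the relations are adjusted case by case,
with the help of several lemmas from \cite{E2}. Quivers with two vertices and
the Markov quiver need separate arguments.

We use none of these steps. Instead we study the hearts $\rad P/\soc P$ of the
indecomposable projective modules $P$. An elementary lemma on modules of period
at most three shows that each heart is a direct sum of at most two local modules
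(Proposition~\ref{prop:local}). For any symmetric algebra with such hearts, linear
algebra then gives the relations (Proposition~\ref{prop:presentation}):
a non-zero term of a determinant gives them modulo the socle, and one
orthogonalization gives them exactly. Besides basic Auslander-Reiten theory,
these two propositions need only Theorems \ref{th:A} and \ref{th:BR}, which are
classical and hold for arbitrary indecomposable algebras. For the implication
(ii)$\Rightarrow$(i) we rely, as \cite{ES3} does, on the known module theory
of special biserial algebras.

Several ideas are taken from earlier work. The use of decomposable hearts and of the
periodicity of modules generated by arrows goes back to \cite{E2}, and
Lemma~\ref{lem:dual} is a relative of \cite[Lemma~VI.1.1]{E2}.
Lemma~\ref{lem:key} grew out of the proof of \cite[Lemma~9.2]{ES3}, which exploits the
fact that the second syzygy of a simple module of period three is cyclic.
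Sections \ref{sec:biserial} and \ref{sec:surface} follow the constructions of
\cite{ES2,ES3}. The additive function in Lemma~\ref{lem:AR} is of the kind used
in \cite{HPR,Ok,We}. The results closest to
Proposition~\ref{prop:presentation} are the descriptions of symmetric stably
biserial algebras in \cite{AZ}, of symmetric special biserial algebras and
their socle deformations in \cite[Theorems 2.6 and 5.3]{ES2}, and of weakly symmetric
biserial algebras in \cite{BS}. We do not use these descriptions, although the last step in the
proof of that proposition is the standard one, as in \cite[Theorem~2.6]{ES2}.

\medskip

Section~\ref{sec:AR} collects what we need about almost split sequences.
In Section~\ref{sec:biserial} we show that a class of algebras defined by
permutations is of generalized dihedral type, and in Section~\ref{sec:surface}
we match this class with the algebras coming from surfaces.
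Sections \ref{sec:hearts} and \ref{sec:period} contain the two propositions just described.
The main theorems are deduced in Sections \ref{sec:proof1} and \ref{sec:proof2}.
Unexplained terminology can be found in \cite{ASS,ARS}.

\section{Almost split sequences}\label{sec:AR}

Let $A$ be a basic indecomposable algebra with radical $J$. We fix a complete
set of primitive orthogonal idempotents $e_i$, call their indices
\emph{vertices}, and put $P_i=e_iA$ and $S_i=P_i/e_iJ$. An \emph{arrow
element} from $i$ to $j$ is any element of $e_iJe_j\setminus J^2$.
A module is \emph{local} if its top is simple.

The first of the following theorems is due to Auslander (see \cite[Theorem~IV.5.4]{ASS}). The
second is due to Butler and Ringel \cite[Section~1]{BR} (see also \cite[Section~V.6]{ARS}).

\begin{theorem}\label{th:A}
If the modules in some component of the Auslander-Reiten quiver of $A$
have bounded dimension, then $A$ is representation-finite.
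\end{theorem}

\begin{theorem}\label{th:BR}
If $y$ is an arrow element starting at $i$, then the almost split
sequence ending in $P_i/yA$ has an indecomposable middle term.
\end{theorem}

Suppose now that $A$ is symmetric and not simple. Put $\bar{A}=A/\soc A$, and
let $H_i=\rad P_i/\soc P_i$ be the \emph{heart} of $P_i$. The
indecomposable non-projective $A$-modules are the indecomposable
$\bar{A}$-modules. The almost split sequences over $A$ are those over $\bar{A}$
together with the sequences
\begin{equation}\label{eq:standard}
 0\to\rad P_i\to P_i\oplus H_i\to P_i/\soc P_i\to 0
\end{equation}
(see \cite[Proposition~V.5.5]{ARS}). Over $\bar{A}$, the module
$P_i/\soc P_i$ is the projective cover of $S_i$, its radical is $H_i$, and
$\rad P_i$ is the injective envelope of $S_i$. Hence the translation
quiver $\Gamma_A^s$ is determined by $\bar{A}$.

\section{Biserial quiver algebras}\label{sec:biserial}

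We use the language of \cite{ES2}. Let $Q$ be a finite connected quiver with at
least two vertices which is \emph{$2$-regular}: two arrows start
and two arrows end at each vertex. Note that no vertex carries two loops.
We write $s(\alpha)$ and $t(\alpha)$ for the source and target of an arrow
$\alpha$, and $\ba$ for the other arrow with source $s(\alpha)$.
If $f$ is a permutation of the arrows with $s(f\alpha)=t(\alpha)$ for all
$\alpha$, then $(Q,f)$ is a \emph{biserial quiver}. We call it
\emph{dihedral} if every $f$-orbit has at most three elements.

The rule $g\alpha=\overline{f\alpha}$ defines a second permutation $g$. A
\emph{$g$-path} is a path of the form $\alpha\,(g\alpha)\cdots(g^{r-1}\alpha)$.
A \emph{weight function} $m_\bullet$ assigns a positive integer to each
$g$-orbit. Let $\ell_\alpha$ be the length of the $g$-orbit of $\alpha$
multiplied by its weight, and let $B_\alpha$ be the $g$-path of length
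$\ell_\alpha$ beginning with $\alpha$. Put
\[
 B=B(Q,f,m_\bullet)
  =KQ\big/\big(\alpha\,(f\alpha),\ B_\alpha-B_{\ba}\ :\ \alpha\text{ an arrow}\big).
\]
By \cite[Proposition~2.3]{ES2} and its proof, $B$ is basic, indecomposable,
symmetric and special biserial. A basis of $e_{s(\alpha)}B$ consists of
$e_{s(\alpha)}$, the non-trivial proper initial subpaths of $B_\alpha$ and of
$B_{\ba}$, and the socle element $B_\alpha=B_{\ba}$. In particular,
$\dim e_{s(\alpha)}B=\ell_\alpha+\ell_{\ba}$.

An arrow $\alpha$ with $\ell_\alpha=1$ is a \emph{virtual loop}. The algebra
$\bB=B/\soc B$ is the quotient of $KQ$ by the paths $\alpha\,(f\alpha)$ and
$B_\alpha$. It is a string algebra, and its Gabriel quiver is $Q$ without the
virtual loops. A \emph{string} is a reduced walk which contains
neither a path vanishing in $\bB$ nor the inverse of such a path.
For each arrow $\alpha$ of $Q$, virtual or not, put
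\[
 V_\alpha=e_{s(\alpha)}\bB/\alpha\bB .
\]

Parts (a) and (b) of the next theorem are in \cite{WW} and \cite[Section~3]{BR}.
Part (c) is contained in \cite[Theorems 2.1 and 2.2]{ES1}.

\begin{theorem}\label{th:string}
\begin{enumerate}[\upshape(a)]
\item The algebra $\bB$ is tame. Each string defines an indecomposable $\bB$-module, and two
 strings define isomorphic modules only if they are equal or mutually inverse.
\item If an almost split sequence over $\bB$ ends in $X$ and has an indecomposable
 middle term, then $\tau X\cong X$ or $X\cong V_\alpha$ for some $\alpha$.
\item If $B$ is representation-infinite, then each component of $\Gamma_B^s$ is a
 stable tube or a non-periodic component $\bZ\bA_\infty^\infty$ or
 $\bZ\widetilde{\bA}_n$, and a non-periodic component occurs.
\end{enumerate}
\end{theorem}

In the next two statements, $A$ is a basic indecomposable symmetric algebra with
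$A/\soc A=\bB$, and its idempotents $e_i$ lift those of $\bB$. A \emph{lift} of an
arrow $\alpha$ is a non-zero element $x_\alpha\in e_{s(\alpha)}Ae_{t(\alpha)}$
with image $\alpha$ in $\bB$. Thus a virtual loop lifts to a socle element.

\begin{lemma}\label{lem:syzygy}
The modules $V_\alpha$ are pairwise non-isomorphic. If $\alpha$ and $f\alpha$
have lifts with $x_\alpha x_{f\alpha}=0$, then $\Omega_AV_\alpha\cong V_{f\alpha}$.
In particular, $\Omega_BV_\alpha\cong V_{f\alpha}$ for all $\alpha$.
\end{lemma}

\begin{proof}
The module $V_\alpha$ has dimension $\ell_{\ba}$. It is the string module of the
path obtained from $B_{\ba}$ by deleting the last arrow. This path determines $\ba$,
which is its first arrow or, if the path is trivial, the only loop at its vertex.
The first claim follows.

Since $x_\alpha A$ contains $\soc P_{s(\alpha)}$, we have
$V_\alpha=P_{s(\alpha)}/x_\alpha A$. Hence $\Omega_AV_\alpha=x_\alpha A$, and this
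module has dimension $\ell_\alpha=\ell_{g\alpha}=\dim V_{f\alpha}$. If
$x_\alpha x_{f\alpha}=0$, then left multiplication by $x_\alpha$ induces a surjection
$V_{f\alpha}\to x_\alpha A$, which must be bijective.
\end{proof}

\begin{proposition}\label{prop:converse}
If $(Q,f)$ is dihedral, then $A$ is of generalized dihedral type, and the stable
tubes of rank $3$ in $\Gamma_A^s$ correspond bijectively to the $f$-orbits of
length $3$.
\end{proposition}

\begin{proof}
Property (1) is clear, and (4) follows from Theorem~\ref{th:string}(a).

We show next that $B$ is representation-infinite. If $\eta$ is a virtual loop at
$i$, then $f\eta=\bar{\eta}$ is not a loop. So the $f$-orbit of $\eta$ is
$(\eta\ \gamma\ \delta)$, with $\gamma\colon i\to j$, $\delta\colon j\to i$ and
$j\neq i$. The arrows $\delta$, $g\delta=\gamma$ and $g\gamma=\bar{\delta}$ are
distinct. Hence $\delta\gamma\neq0$ in $\bB$, and there is no virtual loop at $j$.
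Delete $i$ with its three arrows, and attach to $j$ a loop standing for
$\delta\gamma$. Doing this for all virtual loops leaves a non-empty $2$-regular
quiver. Such a quiver has arbitrarily long reduced walks in which arrows and inverse arrows
alternate, and these give arbitrarily long strings.

Thus Theorem~\ref{th:string}(c) applies to $\Gamma_B^s=\Gamma_A^s$. Let $X$ lie on
the mouth of a tube of rank greater than $1$. If $X$ is not projective over $\bB$,
then $X\cong V_\alpha$ for some $\alpha$, by Theorem~\ref{th:string}(b). If
$X=e_i\bB$, then its radical $\alpha\bB\oplus\ba\bB$, where $s(\alpha)=i$, is
indecomposable. So we may assume that $\alpha$ is virtual, and again $X=V_\alpha$.
By Lemma~\ref{lem:syzygy}, $\tau V_\alpha\cong V_{f^2\alpha}$. Therefore the
$f$-orbit of $\alpha$ has length $3$, and the mouth consists of the three modules
$V_\alpha$, $V_{f\alpha}$, $V_{f^2\alpha}$. This proves (2). Conversely, every $f$-orbit of
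length $3$ contains an arrow $\alpha$ which is not a loop, and then $V_\alpha$ lies on the
mouth of a tube by Theorem~\ref{th:BR}. This gives the bijection.

Finally, in an $f$-orbit of length $3$ choose $\alpha$ such that $f^2\alpha$ is not a
loop, that is, $s(\alpha)\neq t(f\alpha)$. Any lifts then satisfy
\[
 x_\alpha x_{f\alpha}\in e_{s(\alpha)}(\soc A)e_{t(f\alpha)}=0 .
\]
So $\Omega_AV_\alpha\cong V_{f\alpha}$, and $\Omega_A$ maps the corresponding tube to
itself. This proves (3).
\end{proof}

\begin{example}\label{ex:needed}
The hypotheses on $A$ are needed. The algebra $B\times K$ is socle equivalent to $B$ and
is decomposable. Next, let $Q$ have arrows $\beta\colon1\to2$, $\gamma\colon2\to1$ and loops
$\alpha$ at $1$ and $\eta$ at $2$. Take $f=(\alpha\ \beta\ \gamma)(\eta)$ and all weights
equal to $1$. Replace the relation $\gamma\beta\eta=\eta\gamma\beta$ of $B$ by
$\gamma\beta\eta=c\,\eta\gamma\beta$ with $c\neq0,1$. The new algebra is self-injective and socle
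equivalent to $B$. It is not symmetric, because a linear form vanishing on
all commutators vanishes on $\soc P_2$.
\end{example}

\section{Idempotent algebras of biserial weighted surface algebras}\label{sec:surface}

A \emph{directed triangulated surface} $(S,\vec{T})$ consists of a compact connected surface
$S$, a finite triangulation of $S$ with at least two edges, and a cyclic order on the
sides of each triangle. The surface may be non-orientable and may have a boundary, and
self-folded triangles are allowed. The associated quiver has the edges as its vertices.
Each triangle $(a\,b\,c)$ contributes an $f$-orbit $a\to b\to c\to a$, and each
boundary edge contributes a loop fixed by $f$. This is a biserial quiver $(Q,f)$ with
$f^3=1$. The algebra $B(S,\vec{T},m_\bullet)=B(Q,f,m_\bullet)$ is a
\emph{biserial weighted surface algebra}.

A \emph{$2$-triangle disk} is a pair of $f$-orbits
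\[
 a\xrightarrow{\ \theta\ }c\xrightarrow{\ \varepsilon\ }d\xrightarrow{\ \mu\ }a,
 \qquad
 b\xrightarrow{\ \varrho\ }d\xrightarrow{\ \xi\ }c\xrightarrow{\ \sigma\ }b
\]
on four distinct vertices. We call $c$ and $d$ its \emph{inner} vertices. Given a
possibly empty collection $\Sigma$ of such disks, let $e$ be the sum of the $e_i$
over all $i$ which are not inner vertices of a disk in $\Sigma$. By definition
\cite[Section~7]{ES3},
\[
 B(S,\vec{T},\Sigma,m_\bullet)=e\,B(S,\vec{T},m_\bullet)\,e .
\]

\begin{proposition}\label{prop:surface}
Up to isomorphism, the algebras $B(S,\vec{T},\Sigma,m_\bullet)$ are precisely the
algebras $B(Q',f',m'_\bullet)$ with $(Q',f')$ dihedral.
\end{proposition}

\begin{proof}
All arrows at an inner vertex of a disk belong to that disk. Two disks with a common
$f$-orbit have a common inner vertex, and so they coincide. We may therefore contract all
disks in $\Sigma$ at once: replace each of them by two arrows $\alpha\colon a\to b$ and
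$\beta\colon b\to a$ which form an orbit of length $2$. The result is a
dihedral biserial quiver $(Q',f')$, with second permutation $g'$.

In a disk we have $g\theta=\sigma$, $g\sigma=\bar{\varrho}$, $g\varrho=\mu$,
$g\mu=\bar{\theta}$, and $(\varepsilon\ \xi)$ is a $g$-orbit. So the substitution
$\alpha\mapsto\theta\sigma$, $\beta\mapsto\varrho\mu$ identifies the $g'$-paths with the
$g$-paths between vertices of $Q'$. It also identifies the $g'$-orbits with the $g$-orbits other than the
orbits $(\varepsilon\ \xi)$ from $\Sigma$, and we give corresponding orbits the same weight. Since
$\sigma\varrho=0=\mu\theta$, the substitution respects the relations. It maps the basis
of $B(Q',f',m'_\bullet)$ described in Section~\ref{sec:biserial} bijectively to a basis of
$eB(Q,f,m_\bullet)e$. Hence these algebras are isomorphic.

Conversely, let $(Q',f')$ be dihedral. An $f'$-orbit of length $2$ joins two distinct
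vertices, so we can expand it into a disk and give $(\varepsilon\ \xi)$ the weight $1$.
Expanding all such orbits yields a biserial quiver $(Q,f)$ with $f^3=1$, and it remains to find a
surface for it. For each $f$-orbit of length $3$ take an oriented triangle, and label its
sides in cyclic order by the sources of the three arrows. A vertex of $Q$ occurs as a label once if it
carries a loop fixed by $f$, and twice otherwise. Glue the pairs of equally labelled sides,
reversing orientation. This produces a compact surface, which is connected because $Q$ is,
and whose boundary edges are the unglued sides. Its quiver is $(Q,f)$.
\end{proof}

\section{Hearts of projective modules}\label{sec:hearts}

In this section $A$ is any basic algebra with property (1). We fix a symmetrizing form
$\varphi\colon A\to K$ and put $\langle a,b\rangle=\varphi(ab)$. Recall that $J^\perp=\soc A$, and
that $\soc P_i$ is a line in $e_iAe_i$ on which $\varphi$ does not vanish. The space $e_iAe_j$ is
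dual to $e_jAe_i$ and is orthogonal to all other spaces $e_kAe_l$. In particular,
\begin{equation}\label{eq:cartan}
 e_iAe_j=0\quad\Longleftrightarrow\quad e_jAe_i=0 .
\end{equation}
As $A$ is indecomposable and not local, it follows that each $P_i$ has a composition factor other
than $S_i$. Hence $H_i\neq0$.

Decompose each $H_i$ into indecomposable summands. We call the preimages of these summands in $e_iJ$
the \emph{branches at $i$}. Let $(M_\alpha)_{\alpha\in\cA}$ be the family of all branches, and
write $s(\alpha)=i$ if $M_\alpha$ is a branch at $i$. A branch is not simple and has a simple
socle, so $M_\alpha J$ contains $\soc P_{s(\alpha)}$. Therefore $\soc A\subseteq J^2$ and
\begin{equation}\label{eq:top}
 J/J^2=\bigoplus_{\alpha\in\cA}M_\alpha/M_\alpha J .
\end{equation}
In particular, every branch contains an arrow element. The form provides a second
decomposition of $J/J^2$, and both of our main arguments compare the two.

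\begin{lemma}\label{lem:dual}
There are left submodules $L_\beta\subseteq Je_{s(\beta)}$, for $\beta\in\cA$, with the
following properties.
\begin{enumerate}[\upshape(i)]
\item The images of the $L_\beta$ in $J/J^2$ are non-zero, and $J/J^2$ is their direct sum.
\item $L_\beta M_\gamma=0$ for all $\gamma\neq\beta$.
\item Each $y\in e_iL_\beta$ is a sum of components $y^\alpha\in M_\alpha e_{s(\beta)}$,
 $\alpha\in\cA$, such that $y^\alpha M_\gamma\subseteq\soc A$ for all $\gamma\neq\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_\beta$ be the set of elements of $Je_{s(\beta)}$ which are orthogonal to all $M_\gamma$ with
$\gamma\neq\beta$. An element orthogonal to a right ideal annihilates it from the left. So
$L_\beta$ is a left submodule and (ii) holds. The form pairs $Je_j/\soc P_j$ perfectly
with $H_j$. Hence $Je_j/\soc P_j$ is the direct sum of the non-zero left modules
$L_\beta/\soc P_j$ with $s(\beta)=j$. Passing to tops gives (i).

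For (iii), write $y$ as a sum of elements $y^\alpha\in M_\alpha e_{s(\beta)}$ with $s(\alpha)=i$, and
put $y^\alpha=0$ for the other $\alpha$. If $v\in M_\gamma$, then
$\sum_\alpha y^\alpha v=yv=0$. The sum of the branches is direct modulo the socle, so each
$y^\alpha v$ lies in $\soc A$.
\end{proof}

\begin{proposition}\label{prop:presentation}
Suppose that every $H_i$ is a direct sum of at most two local modules. Then there are an algebra
$B=B(Q,f,m_\bullet)$, an identification $A/\soc A=\bB$, and lifts $x_\alpha$ of the
arrows of $Q$ such that $x_\alpha x_{f\alpha}=0$ whenever $f\alpha\neq\alpha$.
If $\chr K\neq2$, then $A\cong B$.
\end{proposition}

\begin{proof}
\emph{Step 1: relations modulo the socle.}
The summands in \eqref{eq:top} are now one-dimensional, so $\dim J/J^2=|\cA|$. Choose an
arrow element $y_\beta$ in each $L_\beta$. By Lemma~\ref{lem:dual}(i), these form a basis of
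$J/J^2$. Their coordinate matrix with respect to \eqref{eq:top} is invertible, so some term in
the expansion of its determinant is non-zero. This means that there is a permutation $g$ of $\cA$ such
that, for every $\alpha$, the component $x_\alpha=(y_{g\alpha})^\alpha$ generates $M_\alpha$.

Put $t(\alpha)=s(g\alpha)$. Then $x_\alpha$ is an arrow element from $s(\alpha)$ to $t(\alpha)$, and
$\cA$ becomes the set of arrows of the Gabriel quiver of $A$. By Lemma~\ref{lem:dual}(iii),
\begin{equation}\label{eq:weak}
 x_\alpha x_\beta\in\soc A\qquad\text{whenever }\beta\neq g\alpha .
\end{equation}
So $M_\alpha/\soc P_{s(\alpha)}$ is spanned by the classes of the products
\[
 p_r(\alpha)=x_\alpha x_{g\alpha}\cdots x_{g^{r-1}\alpha},\qquad r\geq1 .
\]
The non-zero ones among these classes are linearly independent, because
$p_{r+1}(\alpha)\in p_r(\alpha)J$. With $\ell_\alpha=\dim M_\alpha\geq2$, we obtain
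\begin{equation}\label{eq:length}
 p_r(\alpha)\in\soc A\quad\Longleftrightarrow\quad r\geq\ell_\alpha .
\end{equation}

\emph{Step 2: orthogonalization.}
Let $Z=(J^2)^\perp$. An element $z$ lies in $Z$ if and only if $zJ\subseteq\soc A$, and also if and
only if $Jz\subseteq\soc A$. Moreover $Z\subseteq J$, since $\soc A\subseteq J^2$.
Call $\alpha$ \emph{short} if $\ell_\alpha=2$, or equivalently $x_\alpha\in Z$, and \emph{long}
otherwise. If $\alpha$ is long, then $x_\alpha x_{g\alpha}\notin\soc A$, so $g\alpha$ is long. Thus
$g$ permutes the long arrows.

We shall change the $x_\alpha$ by elements of $Z$, keeping them arrow elements which form a
basis of $J/J^2$, and we shall redefine $g$ on the short arrows. By the description of $Z$, neither
operation affects \eqref{eq:weak} or \eqref{eq:length}.

Let $D$ be the span of the $x_\alpha$ with $\alpha$ short. The module $Z/\soc A$ is the socle of
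$\bigoplus_iH_i$, and the socle of a non-simple local module lies in its radical. Hence
$Z=D\oplus(Z\cap J^2)$. Since $J^2=Z^\perp$, the form is non-degenerate on $D$.
For each pair of distinct vertices $\{i,j\}$, replace the given basis of $e_jDe_i$ by the
basis dual to that of $e_iDe_j$. The spaces $e_iDe_i$ have dimension at most one, because
$H_i\not\cong S_i\oplus S_i$. Now for each short $\alpha$ there is exactly one short $\beta$ with
$\langle x_\alpha,x_\beta\rangle\neq0$, and we redefine $g\alpha$ to be this $\beta$. Then
$g^2\alpha=\alpha$, and still $s(g\alpha)=t(\alpha)$.

For each long $\alpha$, subtract from $x_\alpha$ its orthogonal projection to $D$, which lies in
$e_{s(\alpha)}De_{t(\alpha)}$. The $x_\alpha$ are linearly independent modulo $J^2=Z^\perp$, so
there are elements $z_\beta\in e_{t(\beta)}Ze_{s(\beta)}$ with
$\langle x_\alpha,z_\beta\rangle=\delta_{\alpha\beta}$ for all $\alpha,\beta$. If $\beta$ is long,
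then $z_\beta\in Z\cap D^\perp=Z\cap J^2$, so $z_\beta$ is orthogonal to $Z$.
Order the long arrows. For each long $\alpha$ put
\[
 x'_\alpha=x_\alpha-c_\alpha z_\alpha
   -\sum_{\beta<\alpha}\langle x_\alpha,x_\beta\rangle\,z_\beta ,
\]
where $c_\alpha=\frac12\langle x_\alpha,x_\alpha\rangle$ if $\chr K\neq2$, and $c_\alpha=0$
otherwise. All terms lie in $e_{s(\alpha)}Ae_{t(\alpha)}$. The $x'_\alpha$ are orthogonal to $D$ and
to one another, and they are isotropic if $\chr K\neq2$. Replace $x_\alpha$ by $x'_\alpha$.
Since $\varphi$ is injective on each $\soc P_i$, the relation \eqref{eq:weak} becomes
\begin{equation}\label{eq:exact}
 x_\alpha x_\beta=0\quad\text{for }\beta\neq g\alpha,
 \quad\text{except possibly if $\beta=\alpha$ and $\chr K=2$.}
\end{equation}

\emph{Step 3: the socle relations.}
Fix $\alpha$, and put $\ell=\ell_\alpha$ and $X_\alpha=p_\ell(\alpha)\in\soc P_{s(\alpha)}$. We claim
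that $X_\alpha\neq0$ and $g^\ell\alpha=\alpha$. For short $\alpha$ this was arranged in Step~2.
Let $\ell\geq3$. By \eqref{eq:weak}, a non-zero product of three or more of our generators
must follow $g$. As $p_{\ell-1}(\alpha)\notin\soc A$, some product $p_{\ell-1}(\alpha)x_\beta$ is
non-zero, and so it equals $X_\alpha$. Moreover
\begin{equation}\label{eq:rotate}
 \varphi(x_{g\alpha}\cdots x_{g^{\ell-1}\alpha}\,x_\alpha)=\varphi(X_\alpha)\neq0 ,
\end{equation}
which forces $g^\ell\alpha=\alpha$. This proves the claim.

For every $\alpha$, long or short, \eqref{eq:rotate} now reads
$\varphi(p_\ell(g\alpha))=\varphi(X_\alpha)\neq0$. Hence $\ell_{g\alpha}\geq\ell_\alpha$. It follows that
$\ell_\alpha$ and $\varphi(X_\alpha)$ are constant on each $g$-orbit, and that $\ell_\alpha$ is the
length of the orbit times a positive integer. We take this integer as the weight. As $K$ is
algebraically closed, we can rescale one $x_\alpha$ in each orbit so that $\varphi(X_\alpha)=1$ for all $\alpha$.

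At each vertex, $g$ maps the incoming arrows bijectively to the outgoing ones. If there is only one
of each at $i$, add a loop $\eta$ at $i$, with $g\eta=\eta$ and $\ell_\eta=1$. Let
$x_\eta=X_\eta$ be the element of $\soc P_i$ with $\varphi(x_\eta)=1$. We obtain a $2$-regular quiver
$Q$. Put $f\alpha=\overline{g\alpha}$ and $B=B(Q,f,m_\bullet)$. Then
$\dim P_{s(\alpha)}=\ell_\alpha+\ell_{\ba}$ for every $\alpha$, so $\dim A=\dim B$.

The surjection $KQ\to A$ with $\alpha\mapsto x_\alpha$ sends $\alpha\,(f\alpha)$ and
$B_\alpha$ into $\soc A$. By dimension, it induces an isomorphism $\bB\to A/\soc A$.
It also kills each $B_\alpha-B_{\ba}$. By \eqref{eq:exact} it kills $\alpha\,(f\alpha)$, unless
$f\alpha=\alpha$ and $\chr K=2$. So if $\chr K\neq2$, it induces an isomorphism $B\to A$.
\end{proof}

\section{Modules of period at most three}\label{sec:period}

In this section $A$ is a basic algebra with the properties (1), (2) and (3), and $\Omega=\Omega_A$.
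We keep the branches $M_\alpha$ and the modules $L_\beta$ of Lemma~\ref{lem:dual}.
A vertex $i$ is called \emph{periodic} if $S_i$ is periodic.

\begin{lemma}\label{lem:AR}
\begin{enumerate}[\upshape(i)]
\item If $X$ is indecomposable and periodic, then $\Omega^2X\cong X$ or $\Omega^3X\cong X$.
\item The module $yA$ is periodic for every arrow element $y$.
\item There are exactly two branches at each non-periodic vertex.
\item There is a non-periodic vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The module $X$ lies in a tube. If the rank is $1$, then $\Omega^2X\cong X$. If the rank is
$3$, then $\Omega$ induces an automorphism of the tube, and this preserves the distance from the mouth.
So $\Omega X\cong\tau^rX$ for some $r$, and $\Omega^3X\cong\tau^{3r}X\cong X$.

(ii) and (iii) In a non-periodic component, exactly two arrows end at each vertex.
Hence (ii) follows from Theorem~\ref{th:BR}, and (iii) follows from the sequence \eqref{eq:standard}.

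(iv) Suppose that all vertices are periodic. Then $\tau^3S_i\cong S_i$ for all $i$, by (i).
Let $\cC$ be a non-periodic component of $\Gamma_A^s$. It contains none of the modules
$S_i$ and $\Omega^{\pm1}S_i$, so it is a component of the whole Auslander-Reiten quiver. For $X$ in $\cC$, let
\[
 b(X)=\dim\Hom_A(X,A/J)=\dim\underline{\Hom}_A(X,A/J)
\]
be the dimension of its top. As $\tau$ is an autoequivalence of the stable category, we have
$b(\tau^3X)=b(X)$. So $d(X)=b(X)+b(\tau X)+b(\tau^2X)$ is invariant under $\tau$.

The functor $\Hom_A(-,A/J)$ is exact on each almost split sequence
$0\to\tau X\to E_1\oplus E_2\to X\to0$ in $\cC$, because $\tau X$ is not simple. Hence
$2d(X)=d(E_1)+d(E_2)$. The set of modules in $\cC$ at which $d$ is minimal is thus
closed under $\tau^{\pm1}$ and under predecessors, so $d$ is constant on $\cC$.
Since $\dim X\leq d(X)\dim A$ and $\cC$ is infinite, this contradicts Theorem~\ref{th:A}.
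\end{proof}

For $0\neq y\in e_iJe_j$, put $R_y=\{a\in P_j: ya=0\}$. Thus $R_y\cong\Omega(yA)$ and
$R_y\subseteq J$. The following lemma takes the place of all arguments involving wild algebras.

\begin{lemma}\label{lem:key}
Let $0\neq y\in e_iJe_j$, and suppose that $yA$ is periodic. Let $x$ be an arrow element from $j$ to
$k$, and $u$ an arrow element starting at $k$. If $yx=0$ and $xu=0$, then $R_y=xA$.
\end{lemma}

\begin{proof}
The module $\Omega^{-1}(yA)=P_i/yA$ is local. By Lemma~\ref{lem:AR}(i), it is isomorphic to
$R_y$ or to $\Omega R_y$. The element $x$ lies in $R_y$, but not in
$R_yJ\subseteq J^2$. So we are done if $R_y$ is local.

Suppose that $\Omega R_y$ is local. Choose a projective cover $\pi\colon P_k\oplus P'\to R_y$ with
$\pi(e_k,0)=x$. The element $(u,0)$ lies in $\Ker\pi$, but not in
$(\Ker\pi)J\subseteq(P_k\oplus P')J^2$. Hence it generates $\Ker\pi$, and so $\pi$ embeds the
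injective module $P'$ into $R_y$. But $R_y$ is a proper submodule of the indecomposable
module $P_j$. Therefore $P'=0$.
\end{proof}

\begin{proposition}\label{prop:local}
Every $H_i$ is a direct sum of at most two local modules.
\end{proposition}

\begin{proof}
\emph{Periodic vertices.}
Let $i$ be periodic, and suppose first that the Gabriel quiver has an arrow from $i$ to a
non-periodic vertex $j$. By Lemma~\ref{lem:dual}, we can name the two branches at $j$ as $M_\beta$ and
$M_\gamma$ so that $e_iL_\beta$ contains an arrow element $x$, and then $xM_\gamma=0$. Let $u$ be
an arrow element in $M_\gamma$. Lemma~\ref{lem:key}, applied with a generator $y$ of $\soc P_i$, gives
$e_iJ=xA$. Thus $H_i$ is local.

Further, $\Omega^2S_i\cong R_x$ contains $M_\gamma$, so it is not simple. By Lemma~\ref{lem:AR}(i),
\[
 R_x\cong\Omega^{-1}S_i=P_i/\soc P_i .
\]
This module is local, so it is generated by $u$. Hence $M_\gamma=R_x\cong P_i/\soc P_i$.
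In particular $P_i/\soc P_i$ has socle $S_j$, which means that
$\dim\Ext^1_A(S_k,S_i)=\delta_{jk}$ for all $k$. We have shown:
\begin{itemize}
\item[$(*)$] Exactly one arrow of the Gabriel quiver ends at $i$, its source is non-periodic, and
 some branch is local with top $S_i$.
\end{itemize}

Let $I$ consist of the non-periodic vertices together with the vertices $i$ just considered.
It is non-empty by Lemma~\ref{lem:AR}(iv), and it is closed under predecessors by $(*)$. By
\eqref{eq:cartan} and the indecomposability of $A$, all vertices belong to $I$. So for every
periodic vertex $i$, the heart $H_i$ is local and $(*)$ holds.

\smallskip

\emph{Non-periodic vertices.}
Let $M_\alpha$ and $M_{\alpha'}$ be the branches at a non-periodic vertex $j$. We must show that
$M_\alpha$ is local. By Lemma~\ref{lem:dual}(i) and \eqref{eq:top}, some element of some $e_jL_\beta$ has
its $\alpha$-component outside $J^2$. This component $x\in M_\alpha$ is an arrow element from $j$ to
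$k=s(\beta)$, so $S_k$ occurs in the top of $M_\alpha$.

If $k$ is periodic, then by $(*)$ the module $S_k$ occurs only once in \eqref{eq:top}, namely as the top of a
local branch. This branch must be $M_\alpha$.

Let $k$ be non-periodic, with branches $M_\beta$ and $M_\gamma$. By Lemma~\ref{lem:dual}(iii),
$xM_\gamma\subseteq\soc P_j$. We claim that $xu=0$ for some arrow element $u$ starting at $k$.
This is clear if $xM_\beta=0$. Otherwise $xM_\beta\supseteq\soc P_j\supseteq xM_\gamma$. In that case take an
arrow element $v\in M_\gamma e_l$, and choose $w\in M_\beta e_l$ with $xw=xv$. Then $u=v-w$ is an arrow
element by \eqref{eq:top}, and $xu=0$.

Now take an arrow element $y\in L_{\alpha'}$. Then $yM_\alpha=0$, and $yA$ is periodic by
Lemma~\ref{lem:AR}(ii). Lemma~\ref{lem:key} gives
$M_\alpha\subseteq R_y=xA\subseteq M_\alpha$. So $M_\alpha=xA$ is local.
\end{proof}

\section{Proof of Theorem \ref{th:main1}}\label{sec:proof1}

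Propositions \ref{prop:surface} and \ref{prop:converse} show that (ii) implies (i), and
it is trivial that (i) implies (iii).

Assume (iii). By Propositions \ref{prop:local} and \ref{prop:presentation}, $A$ is socle equivalent
to an algebra $B(Q,f,m_\bullet)$, and it is isomorphic to this algebra if $\chr K\neq2$. Moreover, there are
lifts with $x_\alpha x_{f\alpha}=0$ whenever $f\alpha\neq\alpha$.

Consider an $f$-orbit of length $r>1$. It contains an arrow $\alpha$ which is not a loop, and
then $x_\alpha$ is an arrow element. By Lemma~\ref{lem:syzygy}, $\Omega_A$ permutes the $r$ pairwise
non-isomorphic modules $V_\alpha,V_{f\alpha},\dots,V_{f^{r-1}\alpha}$ cyclically. One of them is
$\Omega_AV_\alpha=x_\alpha A$, which has period at most three by Lemma~\ref{lem:AR}(i) and (ii).
Hence $r\leq3$, so $(Q,f)$ is dihedral.

By Proposition~\ref{prop:surface}, $B(Q,f,m_\bullet)$ is isomorphic to an idempotent algebra of the
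kind required in (ii). This proves (ii), with an isomorphism if $\chr K\neq2$. Conversely, each algebra
$B(S,\vec{T},\Sigma,m_\bullet)$ is symmetric and indecomposable by Proposition~\ref{prop:surface}, so
it satisfies (ii). \qed

\section{Proof of Theorem \ref{th:main2}}\label{sec:proof2}

We may assume that $A$ is basic. By Section~\ref{sec:proof1}, it is socle equivalent to an algebra
$B=B(Q,f,m_\bullet)$ with $(Q,f)$ dihedral, and then $A$ and $B$ have the same Cartan matrix. Let $n_f$ and $n_g$
be the numbers of orbits of $f$ and $g$.

In the Grothendieck group we have $[e_{s(\alpha)}B]=[\alpha B]+[\ba B]$, and $[\alpha B]$ depends only on the
$g$-orbit of $\alpha$. (This is the known description of the Cartan matrix of a Brauer graph algebra; see
\cite{An} and \cite[Section~4]{JM}.) The $n$ classes $[e_iB]$ are linearly independent, so $n\leq n_g$.

For each $f$-orbit of length $r$ take an oriented $r$-gon, with sides labelled by the sources
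of the arrows in the orbit. Glue equally labelled sides, reversing orientation. The corners of the polygons
correspond to the arrows, and the gluing identifies the corner $\alpha$ with the corner $g\alpha$.
We obtain a closed connected surface with $n_g$ vertices, $n$ edges and $n_f$ faces. Euler's formula gives
$n_g-n+n_f\leq2$, and therefore $n_f\leq2$.

There is no $f$-orbit $(\alpha\ \beta)$ of length $2$. For such an orbit we would have $s(\alpha)\neq s(\beta)$ and,
by Lemma~\ref{lem:syzygy},
\[
 [e_{s(\alpha)}B]=[V_\alpha]+[V_\beta]=[e_{s(\beta)}B].
\]
So the $2n\geq4$ arrows form at most two $f$-orbits, each of length $1$ or $3$. Either $n=2$ and
the lengths are $3$ and $1$, or $n=3$ and both lengths are $3$. In each case there are $n-1$ orbits of length $3$,
and hence $n-1$ stable tubes of rank $3$, by Proposition~\ref{prop:converse}. \qed

\begin{thebibliography}{99}

\bibitem{An}
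M.~Antipov,
\emph{The Grothendieck group of the stable category of a symmetric special biserial algebra},
J. Math. Sci. (N.Y.) \textbf{136} (2006).

\bibitem{AZ}
M.~Antipov and A.~Zvonareva,
\emph{On stably biserial algebras and the Auslander-Reiten conjecture for special biserial algebras},
J. Math. Sci. (N.Y.) \textbf{240} (2019), 375--394; arXiv:1711.05021.

\bibitem{ASS}
I.~Assem, D.~Simson and A.~Skowro\'nski,
\emph{Elements of the Representation Theory of Associative Algebras 1},
London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

\bibitem{ARS}
M.~Auslander, I.~Reiten and S.~O.~Smal\o,
\emph{Representation Theory of Artin Algebras},
Cambridge Stud. Adv. Math. 36, Cambridge University Press, 1995.

\bibitem{BS}
R.~Bocian and A.~Skowro\'nski,
\emph{Weakly symmetric biserial algebras}, arXiv:1802.04825.

\bibitem{BR}
M.~C.~R.~Butler and C.~M.~Ringel,
\emph{Auslander-Reiten sequences with few middle terms and applications to string algebras},
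Comm. Algebra \textbf{15} (1987), 145--179.

\bibitem{E1}
K.~Erdmann,
\emph{Algebras and dihedral defect groups},
Proc. London Math. Soc. \textbf{54} (1987), 88--114.

\bibitem{E2}
K.~Erdmann,
\emph{Blocks of Tame Representation Type and Related Algebras},
Lecture Notes in Math. 1428, Springer, 1990.

\bibitem{ES1}
K.~Erdmann and A.~Skowro\'nski,
\emph{On Auslander-Reiten components of blocks and self-injective biserial algebras},
Trans. Amer. Math. Soc. \textbf{330} (1992), 165--189.

\bibitem{ES2}
K.~Erdmann and A.~Skowro\'nski,
\emph{From Brauer graph algebras to biserial weighted surface algebras},
J. Algebraic Combin. \textbf{51} (2020), 51--88; numbering as in arXiv:1706.07693.

\bibitem{ES3}
K.~Erdmann and A.~Skowro\'nski,
\emph{Algebras of generalized dihedral type},
Nagoya Math. J. \textbf{240} (2020), 181--236; numbering as in arXiv:1706.00688.

\bibitem{HPR}
D.~Happel, U.~Preiser and C.~M.~Ringel,
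\emph{Vinberg's characterization of Dynkin diagrams using subadditive functions with application to
$D\mathrm{Tr}$-periodic modules},
in: Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, 280--294.

\bibitem{JM}
J.~A.~Jim\'enez Gonz\'alez and A.~Mr\'oz,
\emph{A graph theoretic model for the derived categories of gentle algebras and their homological
bilinear forms}, arXiv:2407.04817.

\bibitem{Ok}
T.~Okuyama,
\emph{On the Auslander-Reiten quiver of a finite group},
J. Algebra \textbf{110} (1987), 425--430.

\bibitem{WW}
B.~Wald and J.~Waschb\"usch,
\emph{Tame biserial algebras},
J. Algebra \textbf{95} (1985), 480--500.

\bibitem{We}
P.~J.~Webb,
\emph{The Auslander-Reiten quiver of a finite group},
Math. Z. \textbf{179} (1982), 97--121.

\end{thebibliography}

\end{document}
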